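# Zeroes of 2D Ising Block Spin Boltzmannians Are Dense in a Half Plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** The effective Boltzmannians of the 2D Ising model with blocks of size 2 by 2 are studied as functions of complex $\beta$. It is proved that their zeroes, collected over block spin configurations and lattice sizes, are dense in a half plane $\mathrm{Re}\,\beta>\beta_1$. One constant $\beta_1$ serves for the majority rule and for all Kadanoff rules. In particular, every real $\beta>\beta_1$ is a limit of zeroes. Outside a discrete set it is approached at least as fast as $L^{-2/3}$. The zeroes are produced by the kind of phase coexistence that causes the renormalization group pathologies.

## 1 Introduction

A block spin transformation is useful when the effective theory depends regularly on the original one. Griffiths and Pearce [1] and Israel [2] found that this can fail at low temperature, because the spin system with frozen block spins may have a phase transition of its own. Van Enter, Fernández and Sokal [3] proved that the effective measure is non-Gibbsian in many such cases. These include the Kadanoff rule with finite parameter $\omega$, below a temperature that depends on $\omega$. Kennedy [4] proved the same for the 2 by 2 majority rule. For work on regularity near the critical point see [5, 6].

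Pinn [7] proposed to look for these pathologies in the complex zeroes of the Boltzmannians

$$B(\mu)=\sum_\sigma P(\mu,\sigma)\,e^{-\beta H(\sigma)} .$$

His computations, on lattices of side $L\le 8$, showed no zeroes near the critical point. For the Kadanoff rule they showed extra zeroes at large $\beta$, which drift towards the real axis as $L$ grows and to the right as $\omega$ grows. He left open whether these are related to the pathologies, and whether zeroes approach the real axis for the majority rule too. The theorems of [3, 4] do not locate any zeroes, and I know of no proof that zeroes reach the real axis for either rule.

In this paper I prove the following. The value $\omega=\infty$ denotes the majority rule, and $L$ runs through the multiples of 12.

**Theorem.** *There is a constant $\beta_1<\infty$ such that, for every $\omega\in(0,\infty]$:*

*(a) If $\Delta$ is a non-empty open subset of $\{\mathrm{Re}\,\beta>\beta_1\}$, then for all large $L$ some $B(\mu)$ has a zero in $\Delta$.*

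*(b) For every real $\beta_*>\beta_1$ outside a discrete subset of $(\beta_1,\infty)$, some $B(\mu)$ has a zero at distance $O(L^{-2/3})$ from $\beta_*$.*

The proof starts from a periodic block spin configuration with coexisting phases and inserts distant local defects of two kinds. Their numbers can be tuned so that the phases cancel close to any given $\beta$.

The ingredients have well-known sources. Zeroes from competing phases of a fixed model are treated in [8]. The cancellation argument is of Beraha–Kahane–Weiss type [9], as in Sokal's density theorem for chromatic roots [10]. The contour expansion follows Pirogov–Sinai theory [11, 12]. The four strip states used below are due to Kennedy [4], who verified their Peierls condition by computer, using an $m$-potential [13]. Here it is verified by hand. The main new tasks are to find coexistence for every ratio $\omega/\mathrm{Re}\,\beta$, and to find defects with independent temperature dependence.

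Section 2 defines the model and three periodic situations with several ground states. Section 3 computes $B(\mu)$ in the presence of defects and gives a criterion for density. Sections 4 and 5 verify the criterion for the majority and Kadanoff rules. Conclusions follow.

## 2 Model and Block Spin Definition

### 2.1 Blocks and junctions

The spins $\sigma_x=\pm1$ live on the periodic $L$ by $L$ square lattice, and $H=-\sum_{\langle x,y\rangle}\sigma_x\sigma_y$. The *block* $(i,j)$ is $\{2i-1,2i\}\times\{2j-1,2j\}$. The blocking rule is

$$P(\mu,\sigma)=\prod_I p_I,\qquad p_I=\Big[1+\exp\Big(-2\omega\mu_I\sum_{x\in I}\sigma_x\Big)\Big]^{-1}.$$

For $\omega=\infty$ a tie has $p_I=\frac12$.

The *junction* $[i,j]$ is $\{2i,2i+1\}\times\{2j,2j+1\}$. It has one site in each of four blocks. Blocks and junctions are called *plaquettes*. Every site lies in one block and one junction, and every bond lies in exactly one plaquette.

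Four signs on a square are *uniform*, *odd* (three against one), *split* (two adjacent signs against the other two), or *checkered*. A split is *horizontal* if top differs from bottom, and *vertical* otherwise.

A spin is *wrong* if it differs from the block spin of its own block. For a plaquette $Q$ let $k_Q$ count its wrong spins and $n_Q$ its broken bonds. Put

$$n=\sum_Q n_Q,\qquad w=\sum_I(k_I-2)_+,\qquad E_s=n+sw .$$

We have $p_I=\theta_Ie^{-4\omega(k_I-2)_+}$ with $\frac12\le\theta_I\le1$. With $t=\mathrm{Re}\,\beta>0$ and $s=2\omega/t$,

$$B(\mu)=e^{2\beta L^2}\sum_\sigma W(\sigma;\mu),\qquad W=e^{-2\beta n}\prod_Ip_I,\qquad |W|=e^{-2tE_s}\prod_I\theta_I . \tag{1}$$

For the majority rule only *admissible* configurations contribute, namely those with $w=0$. On them $E_s=n$ for every $s$.

Since $\sum_Ik_I=\sum_Jk_J$, where $J$ runs over junctions,

$$E_s=\sum_I\alpha_I+\sum_J\alpha_J,\qquad \alpha_I=n_I+s(k_I-2)_+-\tfrac s2k_I,\qquad \alpha_J=n_J+\tfrac s2k_J. \tag{2}$$

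The block term does not depend on $\mu$:

| spins in $I$ | uniform | odd | split | checkered |
|---|---|---|---|---|
| $\alpha_I$ | $0$ | $2-s/2$ | $2-s$ | $4-s$ |

The case $s=2$ will be used often. Let $m_J$ be the sum of the four block spins around $J$. Call $J$ a *wall* if these block spins are split. If the spins in $J$ all equal $\tau$, then $\alpha_J=2-\tau m_J/2$. Otherwise $\alpha_J\ge2$, with equality only if $n_J=2$ and $k_J=0$.

Define the *excess* of a block as $\alpha_I$, and that of a junction as $\alpha_J-2+|m_J|/2$, both at $s=2$. The excess is a non-negative integer. It vanishes precisely for

- uniform or split blocks,
- uniform junctions with $\tau m_J\ge0$,
- walls without wrong spins.

If all junctions are uniform, $\sigma$ is described by their values $\tau(i,j)$, and the blocks are the faces of this array. We shall use the following fact.

**(F)** *If no face in a rectangle is odd or checkered, then $\tau$ depends on only one coordinate there.*

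Indeed, the absence of odd faces gives $\tau(i,j)=\tau_1(i)\tau_2(j)$. If both factors change sign somewhere, there is a checkered face.

### 2.2 Three regimes

Fix $\delta=10^{-4}$. We use three overlapping regimes, each with a background configuration $\mu^0$ and ground states $\sigma^a$.

| regime | range | background | ground states $\tau(i,j)$ |
|---|---|---|---|
| I | $s<2-\delta$ | $(-1)^{i+j}$ | $\pm1$ |
| II | $\lvert s-2\rvert<2\delta$ | see below | $\mathsf H: f(j)$, $\ \mathsf V: f(i)$ |
| III | $2+\delta<s\le\infty$ | $(-1)^{i+j}$ | $\mathsf H_\pm:\pm(-1)^j$, $\ \mathsf V_\pm:\pm(-1)^i$ |

In regime II the background is $(-1)^{i+j}$ with the block spins reversed at

$$(1,2),\ (2,1),\ (2,3),\ (3,2),\ (5,5)\pmod 6 .$$

The function $f$ has period 6. It equals $+1$ on $0,1,2,3$ and $-1$ on $4,5$. This background has no walls. Wherever $m_{[i,j]}\neq0$, its sign equals both $f(i)$ and $f(j)$. Every row and every column of junctions contains such a junction in each period.

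A *cell* is the set of blocks $\{1,\dots,6\}^2$ or a translate of it by $6\mathbb Z^2$. A *symmetry* is a lattice isometry, possibly combined with a global spin flip, that preserves the background and the tiling by cells. Two symmetries will suffice besides the cell translations.

- The reflection $(i,j)\mapsto(7-i,j)$ combined with the flip exchanges the two states of regime I. In regime III it exchanges $\mathsf H_+\leftrightarrow\mathsf H_-$ and $\mathsf V_+\leftrightarrow\mathsf V_-$.
- The transposition $(i,j)\mapsto(j,i)$ exchanges $\mathsf H$ and $\mathsf V$ states in regimes II and III.

Thus the symmetries act transitively on the ground states.

A cell is *good* if $\sigma$ agrees with one ground state on the 3 by 3 array of cells centred at it. Otherwise it is *bad*. Let $N$ be the number of bad cells.

**Lemma 1.** *Let $\mu=\mu^0$. Let $\sigma$ be a configuration on the torus, or a finite modification of $\sigma^a$ in the plane. Then*

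$$E_s(\sigma)-E_s(\sigma^a)\ge\delta N/16 .$$

*In regime III this holds already with $s$ replaced by $2+\delta$.*

*Proof.* In regime III the ground states have $w=0$, so it suffices to take $s=2+\delta$.

For the checkerboard background, a uniform junction has $\alpha_J=s$, and any other has $\alpha_J\ge2+s/2$. By the table, $\alpha_I$ is minimal for uniform blocks in regime I, and for split blocks at $s=2+\delta$. All gaps are at least $\delta$, and the ground states minimize every term of (2). If all plaquettes meeting a 3 by 3 array of cells are minimal, then $\sigma$ is a ground state there, by (F). A plaquette meets at most 16 such arrays. This proves the claim in regimes I and III.

In regime II take first $s=2$. Both ground states have zero excess. Conversely, zero excess on an array makes all junctions uniform. Then (F) and the signs of the $m_J$ force $\tau=f(j)$ or $\tau=f(i)$. Hence $E_2(\sigma)-E_2(\sigma^a)\ge N/16$.

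By symmetry all good cells contribute equally to $w$, so $|w(\sigma)-w(\sigma^a)|\le72N$. For $|s-2|<2\delta$ the energy difference is therefore at least $(1/16-144\delta)N\ge\delta N/16$. ∎

## 3 Computation of $B(\mu)$

### 3.1 Distant defects

A *defect* $D$ is a finite set of blocks at which the background block spins are reversed. We insert $\nu$ defects $D_1,\dots,D_\nu$, which are cell translates of finitely many fixed shapes. Their mutual distances are at least $\ell$ cells, where $\ell\le L/12$ is large.

Cells meeting a defect are *marked*. From now on they also count as bad. A *contour* is a connected component of the set of bad cells, diagonal neighbours included, together with the spins on it. Its *hull* consists of its cells and those it encloses.

A contour is *essential* if its hull contains a marked cell or, on the torus, if its diameter is at least $L/48$ cells. A configuration is *reduced* if all its contours are essential.

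Share each bond between two cells equally between them. By symmetry, all ground states then have the same weight per cell. Hence

$$\hat W(\sigma)=W(\sigma;\mu)/W(\sigma^a;\mu^0)$$

is a product of factors attached to bad cells, and it makes sense in the plane as well. Reversing one block spin changes $E_s$ by at most $2s$. So (1) and Lemma 1 give

$$|\hat W(\sigma)|\le C^\nu\varepsilon^{N},\qquad \varepsilon=2^{36}e^{-\delta t/8}. \tag{3}$$

The constant $C$ depends on the shapes and, locally boundedly, on $t$. It does not depend on $\omega$, because in regime III we may use $s=2+\delta$.

For a constant $\beta_0$, let $U$ be the set of $\beta$ with $\mathrm{Re}\,\beta>\beta_0$ that belong to the given regime. It is an open vertical strip or a half plane, if it is not empty.

**Proposition 2.** *There is an absolute constant $\beta_0$ with the following property. There are holomorphic functions $R_a(D)$ on $U$, and a zero-free holomorphic function $\mathcal N_L$ independent of the defects, such that*

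$$\Big|\frac{B(\mu)}{\mathcal N_L}-\sum_a\prod_{r=1}^\nu R_a(D_r)\Big|\le C^{\nu+1}e^{-c\ell} \tag{4}$$

*locally uniformly in $U$, with $c>0$. Every symmetry $S$ satisfies $R_{Sa}(SD)=R_a(D)$. Moreover,*

$$R_a(D)=\sum_\sigma\hat W(\sigma)\,e^{\psi(\sigma)},\qquad|\psi(\sigma)|\le N(\sigma), \tag{5}$$

*where the sum runs over the reduced finite modifications of $\sigma^a$ in the plane with the single defect $D$. For real $\beta$, each $\psi(\sigma)$ is real and tends to zero as $\beta\to\infty$ within the regime.*

*Proof.* We use the standard contour geometry of [12, Ch. 7]. Each component of the complement of an inessential contour carries the label of a ground state. The number of contours of $m$ cells through a given cell is at most $C_0^m$, with $C_0$ absolute.

*Step 1: inessential contours.* Let $\Lambda$ be a set of unmarked cells. Let $Z_a(\Lambda)$ be the sum of $\hat W$ over configurations equal to $\sigma^a$ outside $\Lambda$ whose contours are inessential, with hulls inside $\Lambda$ and not adjacent to its complement. The usual resummation writes $Z_a(\Lambda)$ as a gas of mutually non-adjacent contours with exterior label $a$ and activities

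$$K(\gamma)=\hat W(\gamma)\prod_b\frac{Z_b(\mathrm{Int}_b\gamma)}{Z_a(\mathrm{Int}_b\gamma)} .$$

Here $\mathrm{Int}_b\gamma$ is the enclosed region with label $b$.

We use the Kotecký–Preiss theorem [14] in the following form. If $|K(\gamma)|\le\eta^{|\gamma|}$ and $\eta$ is small, then $Z_a(\Lambda)\ne0$ and $\log Z_a(\Lambda)=\sum_X\Phi(X)$ is a convergent sum over clusters. Furthermore

$$\sum_X|\Phi(X)|e^{|X|}\le\kappa(\eta), \tag{6}$$

where this last sum runs over clusters whose hulls contain or touch a given cell. Here $|X|$ is the number of cells of $X$, and $\kappa(\eta)\to0$ as $\eta\to0$.

Distribute each $\Phi(X)$ equally over the cells of $X$. This defines a free energy $\phi_a$ per cell, with

$$|\phi_a|\le\kappa,\qquad \big|\log Z_a(\Lambda)-\phi_a|\Lambda|\big|\le\kappa|\partial\Lambda| . \tag{7}$$

The boundary $\partial\Lambda$ consists of the outside cells adjacent to $\Lambda$.

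Choose $\beta_0$ so large that $\kappa(e\varepsilon)\le1/8$ and $C_0e^2\varepsilon\le1/4$ for $t\ge\beta_0$. We claim that $|K(\gamma)|\le(e\varepsilon)^{|\gamma|}$, and argue by induction on the size of the hull. Apply (7) to the gas of all contours with smaller hull than $\gamma$. This class is invariant under the symmetries, so its $\phi_a$ is independent of $a$. There are at most four labels, so the product of ratios in $K(\gamma)$ has modulus at most $e^{8\kappa|\gamma|}\le e^{|\gamma|}$. Now (3), with $\nu=0$, proves the claim.

The full free energies per cell, $\phi$ in the plane and $\phi_L$ on the torus, are likewise independent of $a$.

*Step 2: reduced configurations.* Erase the inessential contours of a configuration by filling each outermost hull with its exterior ground state. The result is a reduced configuration $\sigma$. Let $\Lambda_b$ be its set of good cells with label $b$. The configurations that reduce to $\sigma$ have total normalized weight

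$$\hat W(\sigma)\prod_bZ_b(\Lambda_b)=\hat W(\sigma)\exp\big[\phi_L(L/12)^2+\psi_L(\sigma)\big].$$

By (7), $|\psi_L|\le5\kappa N\le N$. The quantity $\psi_L$ consists of $-\phi_LN$ and of contributions from clusters whose hulls touch the bad cells. The same expression in the plane defines $\psi$, and it has the stated properties. Put

$$\mathcal N_L=e^{2\beta L^2}\,W(\sigma^a;\mu^0)\,e^{\phi_L(L/12)^2}.$$

Then $B(\mu)/\mathcal N_L=\sum\hat We^{\psi_L}$, summed over reduced configurations.

The number of essential contours with $m$ cells is at most $C\nu mC_0^m$, plus $L^2C_0^m$ if $m\ge L/48$. Hence (3) gives

$$\sum_{\sigma\ \rm reduced}|\hat W(\sigma)|e^{2N}\le C^{\nu+1}\prod_{\gamma\ \rm essential}\big(1+(e^2\varepsilon)^{|\gamma|}\big)\le C'^{\,\nu+1}. \tag{8}$$

The same bound in the plane shows that (5) converges locally uniformly.

*Step 3: factorization.* By (8), the terms with $N\ge\ell/10$ contribute at most $C^{\nu+1}e^{-\ell/10}$. The same is true of the terms with total $N\ge\ell/10$ in the expanded products $\prod_rR_a(D_r)$.

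If $N<\ell/10$, every contour lies near exactly one defect, and $\sigma$ equals one ground state $\sigma^a$ elsewhere. So $\sigma$ corresponds to a list of planar reduced configurations $\sigma_1,\dots,\sigma_\nu$, and $\hat W(\sigma)=\prod_r\hat W(\sigma_r)$.

Only clusters of size at least a fixed multiple of $\ell$ can touch the contours of two defects, or distinguish the torus from the plane. By (6),

$$\psi_L(\sigma)=\sum_r\psi(\sigma_r)+O(Ne^{-c\ell}).$$

Summing with (8) gives (4), after decreasing $c$. ∎

### 3.2 Large real $\beta$

Let $\mu^D$ be the background with the defect $D$, and define

$$E_a(D;s)=\min_\sigma\big[E_s(\sigma;\mu^D)-E_s(\sigma^a;\mu^0)\big].$$

The minimum runs over finite modifications of $\sigma^a$. By Lemma 1 the bracket is at least $\delta N/16-C|D|$, and erasing an inessential contour lowers it. So the minimizers are reduced and finite in number.

For real $\beta$ the terms of (5) are non-negative, and $R_a(D)>0$. Factor out $e^{-2\beta E_a}$. The remaining series is dominated as in (8), and a minimizer bounds it from below. In regime II this gives

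$$\log R_a(D)=-2\beta E_a(D;s)+O(1)\qquad(\beta\to\infty,\ s\text{ fixed}). \tag{9}$$

For the majority rule we minimize over admissible configurations and write $E_a(D)$. Dominated convergence then gives

$$\log R_a(D)=-2\beta E_a(D)+\log c_a(D)+o(1),\qquad c_a(D)=\sum_{\rm minimizers}2^{\#\{I:\,k_I<2\}} . \tag{10}$$

At $s=2$, and for the majority rule, (2) shows that the bracket equals the total excess of $\sigma$ plus a constant that depends on $D$ but not on $a$.

### 3.3 A criterion for density

Divide the ground states into two classes. In regimes I and II these are the two single states. In regime III they are $\{\mathsf H_\pm\}$ and $\{\mathsf V_\pm\}$. Put

$$F(D)=\frac{\prod_{a\in\text{first class}}R_a(D)}{\prod_{a\in\text{second class}}R_a(D)},\qquad g_D=\log F(D)\quad\text{on }U\cap\mathbb R .$$

**Lemma 3.** *Suppose that there are defects $A,A'$ for which $g_A$ and $g_{A'}$ are linearly independent. Then statements (a) and (b) of the Theorem hold within $U$.*

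*Proof.* In regime III, always insert a defect together with a distant copy of its image under the flipped reflection. In every regime, an insertion then multiplies the term $a$ in (4) by the product of the $R_b(D)$ over the class of $a$. The image of this insertion under a symmetry exchanging the classes has the two factors interchanged.

So for any integers $q_1,q_2$ we can choose at most $2(|q_1|+|q_2|)$ defects for which the sum in (4) equals

$$G\cdot\big(1+F(A)^{q_1}F(A')^{q_2}\big). \tag{11}$$

Here $G$ is, up to a constant, a product of at most $2(|q_1|+|q_2|)$ of the functions $R_b(A)$, $R_b(A')$.

(a) Shrink $\Delta$ to a disc on which none of these functions vanishes. The functions $\log|F(A)|$ and $\log|F(A')|$ are harmonic on $U$ minus a discrete set. Being linearly independent there, they are linearly independent on $\Delta$.

Hence there are integers $q_1,q_2$ such that the real part of

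$$h=q_1\log F(A)+q_2\log F(A')$$

takes both signs on $\Delta$. The open connected set $h(\Delta)$ meets the imaginary axis. It therefore contains a point $i\pi(2j+1)/q$ with integers $j$ and $q\ge1$.

For the exponents $qq_1,qq_2$, the function (11) has a zero in $\Delta$ and does not vanish identically. Keep this list of defects fixed and let $L\to\infty$, with $\ell$ proportional to $L$. Then (4) and Hurwitz's theorem give a zero of $B(\mu)$ in $\Delta$.

(b) The Wronskian $\Omega=g_Ag_{A'}'-g_{A'}g_A'$ is real analytic and not identically zero. Take $\beta_*$ outside its discrete zero set. For large $q$, let $q_1,q_2$ be the integers nearest to $q\,g_{A'}(\beta_*)$ and $-q\,g_A(\beta_*)$. Then $h(\beta_*)=O(1)$ and, for bounded $z$,

$$h(\beta_*+z/q)=h(\beta_*)-\Omega(\beta_*)\,z+O(1/q).$$

Consider the circle of radius $1/|\Omega(\beta_*)|$ around $z=(h(\beta_*)-i\pi)/\Omega(\beta_*)$. The function $1+e^h$ has a zero inside it and is bounded away from zero on it.

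The $O(q)$ defects can be placed with $\ell\ge c'L/\sqrt q$, and $|G|\ge C^{-q}$ near $\beta_*$. After division by $G$, the error in (4) is at most $C^qe^{-c''L/\sqrt q}$. This tends to zero for $q=\lfloor c_1L^{2/3}\rfloor$ with $c_1$ small. Rouché's theorem gives a zero of $B(\mu)$ within $O(1/q)$ of $\beta_*$. ∎

## 4 Results for the Majority Rule

Here $\omega=\infty$, we are in regime III, and $U=\{\mathrm{Re}\,\beta>\beta_0\}$. By (10),

$$g_D=2\beta\lambda_D+\chi_D+o(1),$$

$$\lambda_D=\sum_\pm\big[E_{\mathsf V_\pm}(D)-E_{\mathsf H_\pm}(D)\big],\qquad \chi_D=\sum_\pm\log\frac{c_{\mathsf H_\pm}(D)}{c_{\mathsf V_\pm}(D)} .$$

We shall find a defect $A$ with $\lambda_A>0$. We shall also find defects $A'_M$ with bounded $\lambda$ and with $\chi\to\infty$ as $M\to\infty$. For large $M$ the two vectors $(\lambda,\chi)$ are then linearly independent, and Lemma 3 applies.

### 4.1 A defect that changes the energy

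Let $A=\{(1,0),(3,0)\}$, so that both block spins become $+1$. The junctions $[i,j]$ with $0\le i\le3$ and $j\in\{-1,0\}$ have $m_J=2$. Around every other junction the block spins are checkered.

*Horizontal states.* One of the junction rows $-1,0$ is negative. By reflection we may assume it is row 0. Set all spins to $+1$ in the blocks

$$(1,0),\ (2,0),\ (3,0),\ (1,1),\ (3,1).$$

This is admissible. It replaces the 12 broken bonds along a piece of the negative strip by 4 at the two new ends and 6 around the remaining pair of negative spins. Hence $E_{\mathsf H_\pm}(A)\le-2$.

*Vertical states.* We show that $E_{\mathsf V_\pm}(A)=0$. Let $\tau^0$ be the ground state and $\sigma$ an admissible finite modification of it. Let $\tau_J$ be the majority sign in $J$, with $+1$ at a tie. Let $d_J$ count the spins in $J$ that differ from $\tau_J$. At $s=2$,

$$\alpha_J\ge2-\tau_Jm_J/2+d_J . \tag{12}$$

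For $d_J=0$ this is an equality. For $d_J=1$ we have $n_J=2$ and $k_J\ge1-\tau_Jm_J/2$. For checkered spins, $n_J=4$. For split spins, $n_J=2$, while $k_J=2$ if $m_J=0$ and $k_J\ge1$ if $m_J=2$. This proves (12).

An odd face of $\tau$ is either an odd block of $\sigma$, with $\alpha_I=1$, or contains a spin counted by some $d_J$. Let $Y$ be the finite set of junctions where $\tau\ne\tau^0$. Summing (12) and using (2),

$$n(\sigma)-n(\sigma^a)\ \ge\ \#\{\text{odd faces of }\tau\}+2\sum_{J\in Y,\ m_J=2}\tau^0_J . \tag{13}$$

In each of the junction rows $-1$ and $0$, count the maximal intervals of $Y$. Let $r$ be the larger count. Since $\tau^0$ alternates along rows, the last term in (13) is at least $-4r$.

The $r$ intervals in one row have $2r$ ends, lying in distinct block columns. In such a column $i$, the sign $\tau(i-1,j)\tau(i,j)$ differs in that row from its common value far above and far below. So the column contains at least two odd faces. There are thus at least $4r$ odd faces, and (13) is non-negative.

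The ground state itself is admissible, so $E_{\mathsf V_\pm}(A)=0$. Therefore $\lambda_A\ge4$.

### 4.2 A defect that changes the entropy

Let $A'_M=\{(i,0):1\le i\le M\}$. In these columns the blocks in rows $-1,0,1$ now have the common block spin $\mu_i=(-1)^{i+1}$. The junctions $[i,-1]$ and $[i,0]$ with $1\le i<M$ are vertically split walls. The four junctions at the ends have $|m_J|=2$. There are no other walls.

Each ground state has total excess at most 8, and so has each minimizer. Thus $|\lambda_{A'_M}|\le16$.

Fix a minimizer. Call a row or column of blocks *clean* if it meets no plaquette of positive excess. At most 16 rows and 16 columns are not clean.

The junctions meeting a clean column contain no broken vertical bond, and its blocks are not odd. Consequently, the product of the left and the right spin is constant along a clean column.

*Vertical states.* This product is $-1$. All blocks of a clean column are then vertically split, so the column agrees with the ground state.

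Now take a clean row $j$ with $|j|\ge2$. Its junctions are uniform. By the same argument, the product of top and bottom spin is constant along it, and equals $+1$. So the row is described by one sequence $\tau(i)$ of junction values.

Put $\zeta(i)=(-1)^{i+j}\tau(i)$. It does not change across a split block. Across a uniform block, admissibility forces it to rise from $-1$ to $+1$. Since $\zeta$ has the same value at both ends, there is no uniform block, and the row agrees with the ground state.

A minimizer therefore differs from the ground state in at most $16\cdot19=304$ blocks. By Section 3.2 it is reduced and has $N=O(M)$. So these blocks lie within distance $O(M)$ of the origin, and

$$c_{\mathsf V_\pm}(A'_M)\le CM^{608}.$$

*Horizontal states.* The product in a clean column is now $+1$. Column $i$ is described by the common value $u_i(j)$ of its spins in junction row $j$.

Suppose two adjacent columns are clean. Their values agree for $j\ne-1,0$, since those junctions are uniform. In a block row with $|j|\ge2$, their block spins are opposite, so admissibility forbids a uniform block. Hence $u_i(j)$ has its ground state value for $j\ge1$ and $j\le-2$. In particular

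$$u_i(1)=v,\qquad u_i(-2)=-v,$$

with a sign $v$ fixed by the ground state. For $1\le i\le M$, admissibility further forces $u_i(0)=-v$ if $\mu_i=-v$, and $u_i(-1)=v$ if $\mu_i=v$.

Take $2\le i\le M-1$ with $\mu_i=v$ and with the columns $i-1,i,i+1$ clean. Then either value of $u_i(0)$ is possible at no cost:

- The blocks $(i,0)$ and $(i,1)$ are either split or uniformly equal to $v$.
- The walls $[i-1,0]$ and $[i,0]$ are either uniform or free of wrong spins.

There are at least $M/2-50$ such columns, and the choices are independent. Hence

$$c_{\mathsf H_\pm}(A'_M)\ge2^{M/2-50}.$$

It follows that $\chi_{A'_M}\to\infty$. This proves the Theorem for the majority rule.

## 5 Results for the Kadanoff Rule

### 5.1 Regime III

By Section 4 there are defects $A,A'$ and two real points above $\beta_0$ at which the 2 by 2 matrix of values of $g_A,g_{A'}$ is non-singular for $\omega=\infty$.

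At fixed $\beta$, each weight $\hat W$ and each activity $K$ converges to its majority rule value as $\omega\to\infty$. The bounds (3), (6) and (8) are uniform in $\omega$, so each $R_a(D)$ converges too. For all large $\omega$, the two points belong to regime III and the matrix is still non-singular. Lemma 3 applies.

### 5.2 Regime II

Write $\lambda_D(s)=E_{\mathsf V}(D;s)-E_{\mathsf H}(D;s)$.

Let $A=\{(5,2)\}$. This creates four junctions with $m_J=2$, in rows $1,2$ and columns $4,5$, and no walls. The state $\mathsf H$ still has zero excess, while $\mathsf V$ has positive excess. By (F), a finite modification of $\mathsf V$ with zero excess would have to be $\mathsf V$ itself. Hence $\lambda_A(2)\ge1$.

Let $A'=\{(1,4),(1,5),(1,6)\}$. In the columns $0,1,2$, the block spins of rows $4,5,6$ become $+,-,+$. The junctions $[i,j]$ with $i\in\{0,1\}$ are affected as follows.

- For $j=4,5$ they become horizontally split walls.
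- For $j=3,6$ they have $m_J>0$, and both ground states are positive there.

So both ground states have zero excess, and $\lambda_{A'}(2)=0$. In both of them the defect lowers $w$ by 2.

The state $\mathsf H$ is its own only finite modification with zero excess. Indeed, in such a configuration no junction contains a broken horizontal bond and no block is odd. The product of top and bottom spin is therefore constant along each block row. In rows 4 and 6 it is $-1$, so these rows agree with $\mathsf H$. Each of the four walls then contains a wrong spin and must be uniform. Now (F) gives the claim.

By Section 3.2, only finitely many configurations can be minimizers for $s$ in regime II. Hence $E_{\mathsf H}(A';s)=-2s$ for $s$ close to 2.

In the state $\mathsf V$, the block columns 1 and 2 are entirely positive. Reverse the right half of block $(1,5)$ and the left half of block $(2,5)$. This raises $n$ by 8 and lowers $w$ by 4. Thus $E_{\mathsf V}(A';s)\le-2s+8-4s$. So $\lambda_{A'}(s_1)<0$ for some $s_1\in(2,2+2\delta)$.

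Evaluate $g_A$ and $g_{A'}$ at $\beta=\omega$ and at $\beta=2\omega/s_1$. By (9), the determinant of these four values is

$$\frac{8\omega^2}{s_1}\,\lambda_A(2)\,\lambda_{A'}(s_1)+O(\omega).$$

It is non-zero for all large $\omega$, and Lemma 3 applies.

### 5.3 Regime I

Here $\omega$ is any finite positive number, and $U$ is a half plane. Let $D$ consist of negative blocks of the checkerboard.

As $\beta\to\infty$ at fixed $\omega$, every term of (5) with a broken bond decreases to zero, apart from its bounded factor $e^\psi$. By dominated convergence, $R_\pm(D)\to e^{\pm8\omega|D|}$. Thus

$$g_D\to16\,\omega|D| . \tag{14}$$

Let $A$ be a single negative block. For even $M$, let $A'$ consist of all $M^2/2$ negative blocks in an $M$ by $M$ square. Fix a real $\beta\in U$ with $g_A(\beta)>0$.

Let $\mu$ be checkerboard in the square and arbitrary outside it, and let $\mu'$ be obtained by inserting $A'$. Only $8M$ bonds leave the square. Therefore

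$$\rho\,e^{-16\beta M}\le B(\mu')/B(\mu)\le\rho\,e^{16\beta M},$$

with $\rho>0$ independent of $L$ and of the block spins outside.

Take $\mu$ to be the background with $q$ distant copies of $A$. By (4), the ratio tends, as $L,\ell\to\infty$, to

$$\frac{R_+(A')R_+(A)^q+R_-(A')R_-(A)^q}{R_+(A)^q+R_-(A)^q}. \tag{15}$$

As $q\to\infty$ this tends to $R_+(A')$. With the flipped reflection of $A$ in place of $A$, it tends to $R_-(A')$. Consequently $|g_{A'}(\beta)|\le32\beta M$.

If $g_{A'}$ were a multiple of $g_A$, the factor would be $M^2/2$ by (14). This is impossible for large $M$. So Lemma 3 applies for every finite $\omega$.

### 5.4 End of the proof

Choose $\omega_0$ such that Sections 5.1 and 5.2 apply for $\omega\ge\omega_0$, and put $\beta_1=\max(\beta_0,2\omega_0)$.

For $\omega_0\le\omega<\infty$, the three open sets $U$ cover the half plane $\mathrm{Re}\,\beta>\beta_1$, and Lemma 3 applies in each. For $\omega<\omega_0$ we have $s<1$ throughout this half plane, so regime I suffices. The case $\omega=\infty$ was treated in Section 4. The Theorem is proved. ∎

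**Remark.** For finite $\omega$, part (a) extends to blocks of any side $b\ge1$ in any dimension $d\ge2$, with $L$ a multiple of $2b$ and $\beta_1$ depending on $\omega,b,d$. Use the checkerboard background, cells of $2^d$ blocks and the two constant states. The $p_I$ are bounded above and below, and every unmarked bad cell has a broken bond in its surrounding array. This gives (3) with $\varepsilon\to0$ as $t\to\infty$. The proofs of Proposition 2, Lemma 3(a) and Section 5.3 then apply, the last one comparing $M^d$ with $M^{d-1}$.

## Conclusions

The drift of zeroes towards the real axis seen in [7] has a rigorous counterpart of much larger extent. The zeroes accumulate at every point of a half plane, and this is so for the majority rule as well. On a fixed lattice, zeroes may move to the right as $\omega$ grows. Their limit set for $L\to\infty$, however, contains one half plane common to all $\omega$.

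The proof also relates the zeroes to the pathologies. When $R_a(D)$ depends on the phase $a$, the response of $B(\mu)$ to a local change depends on arbitrarily distant block spins, as (15) shows. This is the mechanism of Griffiths, Pearce and Israel. Zeroes appear when two such responses, with different dependence on $\beta$, are balanced against each other.

The constant $\beta_1$ obtained here is large and not explicit, and the Theorem says nothing about the critical region. The smallest possible $\beta_1$ remains to be found, as does the best exponent in part (b). That exponent cannot exceed 2, because all non-zero terms of $B(\mu)$ have positive real part for $|\mathrm{Im}\,\beta|<\pi/(4L^2)$.

## References

1. R. B. Griffiths and P. A. Pearce, J. Stat. Phys. 20 (1979) 499.
2. R. B. Israel, *Banach algebras and Kadanoff transformations*, in: Random Fields (Esztergom 1979), North-Holland, 1981.
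3. A. C. D. van Enter, R. Fernández and A. D. Sokal, J. Stat. Phys. 72 (1993) 879, hep-lat/9210032.
4. T. Kennedy, J. Stat. Phys. 86 (1997) 1089, cond-mat/9605104.
5. K. Haller and T. Kennedy, J. Stat. Phys. 85 (1996) 607.
6. E. N. M. Cirillo and E. Olivieri, *Renormalization-group at criticality and complete analyticity of constrained models: a numerical study*, hep-th/9603098.
7. K. Pinn, *Zeroes in the complex β plane of 2D Ising block spin Boltzmannians*, cond-mat/9807274.
8. M. Biskup, C. Borgs, J. T. Chayes, L. J. Kleinwaks and R. Kotecký, math-ph/0304007; M. Biskup, C. Borgs, J. T. Chayes and R. Kotecký, math-ph/0312041.
9. S. Beraha, J. Kahane and N. J. Weiss, Proc. Natl. Acad. Sci. USA 72 (1975) 4209.
10. A. D. Sokal, *Chromatic roots are dense in the whole complex plane*, cond-mat/0012369.
11. C. Borgs and J. Z. Imbrie, Commun. Math. Phys. 123 (1989) 305.
12. S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems*, Cambridge University Press, 2017.
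13. W. Holsztynski and J. Slawny, Commun. Math. Phys. 61 (1978) 177.
14. R. Kotecký and D. Preiss, Commun. Math. Phys. 103 (1986) 491.
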